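# Knot complements and (2,4,4) cusps: a short proof of one step and a gap in the other

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman's theorem states that no hyperbolic knot complement covers an orbifold with an $S^2(2,4,4)$ cusp. Its proof constructs a double cover and then derives a contradiction. We replace the second step by two paragraphs of elementary group theory. The first step rests on a group presentation that fails for the figure-eight knot, and we have not been able to repair it. **We therefore do not prove the theorem at full strength.** We prove it whenever the orbifold group is not generated by parabolics, and we give three checkable conditions that guarantee this. An explicit example shows that the statement is false for knots in mod 2 homology spheres.

## 1. Introduction

The statement in question is [H, Theorem 1.1].

> **(H)** If a hyperbolic knot complement $S^3\setminus K$ covers an orbifold $Q=\mathbb H^3/\Gamma$, then the cusp of $Q$ is not $S^2(2,4,4)$.

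Neumann and Reid [NR, §9] related such rigid cusps to hidden symmetries. A $(2,4,4)$ cusp forces the cusp field to be $\mathbb Q(i)$. Hoffman's earlier paper [H2] restricts the abelianization of $\Gamma$, the singular set of $Q$ and the covering degree.

The only proof of (H) that I know is the one in [H]. It has two steps.

1. A presentation of $\Gamma$ is used to construct an epimorphism $\Gamma\to\mathbb Z/2$ that kills every parabolic element.
2. The corresponding double cover is shown to be impossible. This uses Reid's classification of arithmetic knots, Margulis's commensurator theorem, the orbifold theorem, a case analysis of singular sets, and a cosmetic surgery result from [BBCW].

Our first result replaces all of Step 2 and uses none of these tools.

**Theorem A.** *If a hyperbolic knot complement covers an orbifold $\mathbb H^3/\Gamma$ with an $S^2(2,4,4)$ cusp, then $\Gamma$ is generated by parabolic elements.*

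Together with Step 1, this would prove (H) at once. However, §4 shows that the argument given for Step 1 is invalid. Without it, we obtain the following.

**Theorem B.** *Statement (H) holds under any one of these additional hypotheses:*

1. *the trace field of $K$ does not contain $\mathbb Q(i,\sqrt2)$;*
2. *no point of $Q$ has isotropy group $A_4$ or $A_5$;*
3. *the covering degree is not divisible by $24$.*

The remaining case cannot be settled using only the mod 2 homology of a knot complement.

**Theorem C.** *There is a hyperbolic orbifold with a single cusp, of type $S^2(2,4,4)$, whose group is generated by parabolics. It is covered with degree $24$ by the complement of a knot in a closed orientable $3$-manifold $Y$ with $H_1(Y;\mathbb Z)\cong\mathbb Z/3$.*

The new contributions are the short proof of Theorem A, the proof of the cases in Theorem B without Step 1, the identification of the gap, and Theorem C. I have no counterexample to (H) itself.

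## 2. Proof of Theorem A

Let $G=\pi_1(S^3\setminus K)$, a subgroup of finite index in $\Gamma$. Put a parabolic fixed point at $\infty$, and let $P$ be its stabilizer in $\Gamma$. Let $\Lambda<P$ be the subgroup of translations. Then $P$ is generated by $\Lambda$ and any one of its rotations of order four. Fix such a rotation $r(z)=iz+b$ and a meridian $\mu\in G\cap\Lambda$.

We use two standard facts about knots. The group $G$ is generated by the $G$-conjugates of $\mu$, and $G^{\rm ab}\cong\mathbb Z$ is generated by $\mu$.

The groups $G$ and $\Gamma$ have the same parabolic fixed points, and these form a single $G$-orbit. Hence
$$\Gamma=GP,\qquad\text{and every parabolic of $\Gamma$ is $G$-conjugate into $\Lambda$.}\tag{1}$$
In particular, $\Gamma$ preserves orientation.

*Proof of Theorem A.* Let $N$ be the subgroup generated by the parabolics of $\Gamma$. It is normal in $\Gamma$ and contains $G$ and $\Lambda$. Suppose that $N\neq\Gamma$. By (1), $N$ does not contain $P$. So every element of $N\cap P$ has the form $z\mapsto\pm z+c$, and conjugates $\mu$ to $\mu^{\pm1}$. Since $N=G(N\cap P)$, every $N$-conjugate of $\mu$ lies in $G$. Thus $G$ is normal in $N$, and $G\Lambda$ is a subgroup. By (1) it contains every parabolic, so $N=G\Lambda$.

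We may therefore choose coset representatives for $G$ in $N$ from $\Lambda$. They commute with $\mu$, so the transfer homomorphism $v\colon N\to G^{\rm ab}=\mathbb Z$ satisfies $v(\mu)=[N:G]\neq0$. A homomorphism $N\to\mathbb Q$ is determined by its restriction to the finite-index subgroup $G$, hence by its value at $\mu$. So there is a $q\in\mathbb Q$ such that $v(rxr^{-1})=q\,v(x)$ for all $x\in N$. But $r^2$ inverts $\mu$, so
$$-v(\mu)=v(r^2\mu r^{-2})=q^2\,v(\mu).$$
This gives $q^2=-1$, a contradiction. ∎

The normality argument in the first paragraph is the standard one for non-rigid cusps; see [Re, Lemma 4] and [NR, §9].

## 3. Proof of Theorem B

Suppose that $Q$ has an $S^2(2,4,4)$ cusp, and keep the notation of §2. We show that all three hypotheses fail.

**The trace field.** Let $k$ be the trace field of $G$. Since $G$ contains parabolics, we may conjugate so that $G<PSL_2(k)$ [MR, §3.3]. All parabolic fixed points then lie in $k\cup\{\infty\}$, and we may still assume that $\infty$ is one of them. The group $\Gamma$ permutes these points. A Möbius transformation is determined by the images of three points, so $\Gamma<PGL_2(k)$.

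Consider the homomorphism
$$\det\colon\Gamma\to k^\times/(k^\times)^2 .$$
It kills parabolics, because a parabolic matrix has determinant $(\operatorname{tr}/2)^2$. By Theorem A it is trivial. It sends $r$ to the class of $i$, so $i$ is a square in $k$. Hence $k\supseteq\mathbb Q(i,\sqrt2)$.

**The isotropy groups.** This argument refines the cusp-killing argument of [H2, §2].

Add a point $\infty$ to the underlying space of $Q$ at its cusp. The result is a closed orientable $3$-manifold $X$. The singular set becomes a labelled trivalent graph $\Sigma\subset X$, possibly with circle components. The labels at $\infty$ are $(2,4,4)$. At every other vertex they are $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.

The group $\Gamma$ is the quotient of $\pi_1(X\setminus\Sigma)$ by the relations $m_e^{n_e}=1$, where $m_e$ is a meridian of the edge $e$ and $n_e$ is its label. Killing all the $m_e$ gives $\pi_1X$. Since $P$ is generated by such meridians and normally generates $\Gamma$, we have $\pi_1X=1$. So linking numbers are defined in $X$.

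Let $C\subset\Sigma$ be a simple closed curve whose labels are all even. Linking number with $C$ defines an epimorphism $\Gamma\to\mathbb Z/2$, which is nonzero on $m_e$ exactly when $e\subset C$. The two meridians of order four at $\infty$ generate $P$. If they had the same image, the epimorphism would kill $\Lambda$, and so every parabolic, contradicting Theorem A. Therefore *$C$ contains exactly one of the two half-edges labelled $4$ at $\infty$.*

Take the union of the edges with even labels and cut it open at $\infty$, creating three leaves. By the previous paragraph the result is a forest, and the two new leaves labelled $4$ lie in different trees. These two trees have at least four leaves between them. So some vertex other than $\infty$ has exactly one even label. Its type is $(2,3,3)$ or $(2,3,5)$, and its isotropy group is $A_4$ or $A_5$.

**The degree.** We have also shown that an edge labelled $4$ at $\infty$ is not a loop. It therefore ends at a vertex of type $(2,2,4)$ or $(2,3,4)$. Thus $\Gamma$ has a subgroup of order $8$, and by the previous paragraph it has one of order $3$. Finite subgroups act freely on $\Gamma/G$, because $G$ is torsion-free. Hence $24$ divides $[\Gamma:G]$. ∎

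## 4. The gap in Step 1

References here are to the arXiv text of [H]. The argument first appears in the proof of [H, Theorem 1.2], for a $(2,3,6)$ cusp. The proof of (H) then invokes it for a $(2,4,4)$ cusp with the words "just as above". We use $G$, $P$ and $\Lambda$ for either cusp type.

Let $\mu_1,\dots,\mu_n$ be meridians generating $G$. It is asserted that $\Gamma$ is presented by the generators and relations of $G$ and $P$, together with relations
$$x\mu_jx^{-1}=g_{x,j}\,\lambda_{x,j}\,g_{x,j}^{-1}.\tag{2}$$
Here $x$ runs over the generators of $P$, while $g_{x,j}\in G$ and $\lambda_{x,j}\in\Lambda$. Such relations do hold in $\Gamma$, by (1). The reason given for their being a *complete* set of relations is that $\Gamma=PG$.

**Proposition.** *These relations are not complete when $G$ is the figure-eight knot group and $\Gamma=PGL_2(\mathbb Z[\zeta])$, where $\zeta=e^{\pi i/3}$.*

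*Proof.* The figure-eight knot group has finite index in this $\Gamma$ [Ri]. The cusp is $S^2(2,3,6)$, and $P/\Lambda\cong\mathbb Z/6$ is generated by $a(z)=\zeta z$.

Send each $\mu_j$ to the identity, and map $P$ onto $P/\Lambda$. This respects the relations of $G$ and $P$ and the relations (2). It also respects the identification of $G\cap P$ with a subgroup of $\Lambda$. If the relations were complete, there would be a homomorphism $\Gamma\to\mathbb Z/6$ sending $a$ to a generator.

But $z\mapsto1/z$ lies in $\Gamma$ and conjugates $a$ to $a^{-1}$. So $a$ has order at most two in every abelian quotient of $\Gamma$. ∎

The presentation thus fails in the setting in which it is derived. Checking a proposed map $\Gamma\to\mathbb Z/2$ against these relations does not show that the map exists.

The same reasoning also gives a false conclusion for a $(2,4,4)$ cusp. Take $G=\Gamma$ to be the group constructed in §5. It has one cusp and is generated by conjugates of one parabolic, and trivially $\Gamma=PG$. These are the only properties the derivation uses. Yet no epimorphism $\Gamma\to\mathbb Z/2$ kills the parabolics.

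## 5. Proof of Theorem C

We use a permutation representation of a prism group. DeBlois, Gharagozlou and Hoffman [DGH] used such representations to find knot complements covering orbifolds with $(3,3,3)$ cusps. They omit the $(2,4,4)$ prisms on the strength of (H).

### The orbifold

Consider a triangular prism with quadrilateral faces $A,B,C$ and triangular faces $D,E$. Assign dihedral angles $\pi/m$ as follows.

| edge | $AB$ | $BC$ | $AC$ | $DA$ | $DB$ | $DC$ | $EA$ | $EB$ | $EC$ |
|---|---|---|---|---|---|---|---|---|---|
| $m$ | 3 | 3 | 4 | 2 | 2 | 4 | 2 | 2 | 3 |

The angle sum is $\pi$ at the vertex $DAC$ and exceeds $\pi$ at the other five vertices. The three angles between quadrilaterals sum to less than $\pi$, and the other six angles are not all right angles. These are Andreev's conditions [An] for the prism to exist in $\mathbb H^3$ with finite volume. Its only ideal vertex is $DAC$, of type $(2,4,4)$.

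Let $\Gamma$ be the orientation-preserving subgroup of its reflection group. Denote each reflection by the name of its face, and set $s=AE$, $t=EB$, $d=DA$ and $w=EC$. The nine edges give the presentation
$$\Gamma=\langle s,t,d,w\mid s^2,\ t^2,\ d^2,\ w^3,\ (st)^3,\ (dst)^2,\ (sw)^4,\ (dsw)^4,\ (tw)^3\rangle .$$
The cusp group is $P=\langle d,sw\rangle$. The element $\mu=d(sw)^2$ is a translation. Since $P=\langle\mu,sw\rangle$, the translation lattice is $\Lambda=\mathbb Z[i]\mu$.

*The parabolic $\mu$ normally generates $\Gamma$.* To see this, impose $\mu=1$, and put $z=dsw$ and $y=dst$. Then $z^2=d$ and $z^4=y^2=(yz)^3=1$. The last three relations present $S_4$. There $z^2y$ is an odd permutation, so $(z^2y)^4=1$. But $z^2y=st$ has trivial cube, so $s=t$. Now $sw=tw$ has order dividing both $4$ and $3$, so it is trivial. The relations $s^2=w^3=1$ then give $s=t=w=1$, and finally $d=1$.

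### The cover

Take the $24$ symbols $x$ and $x'$, for $x\in\mathbb Z/12$. Define involutions
$$s\colon x'\leftrightarrow x,\qquad d\colon x'\leftrightarrow x+3,\qquad t\colon x'\leftrightarrow x+4,$$
and set
$$w=(0\;4\;2')(3\;2\;1)(6\;1'\;10)(9\;10'\;4')(9'\;5'\;7)(6'\;7'\;8')(3'\;8\;11')(0'\;11\;5).$$
We compose from right to left. All cycles of $st$ have length three, and $dst$ is the involution $x'\leftrightarrow x+7$. The remaining products are
$$
\begin{aligned}
sw={}&(9'\;5\;0\;4')(6'\;7\;9\;10)(5'\;7'\;8\;11)\\
&(3'\;8'\;6\;1)(1'\;10'\;4\;2)(0'\;11'\;3\;2'),\\[3pt]
dsw={}&(0\;7\;6'\;4')(4\;11'\;0'\;2)(2'\;3\;5\;9')\\
&(1\;6\;10'\;1')(10\;9\;7'\;5')(8'\;3'\;11\;8),\\[3pt]
tw={}&(4\;6\;5)(2'\;8'\;10)(4'\;5'\;3')(1\;11'\;7)\\
&(0\;0'\;7')(1'\;6'\;11)(3\;10'\;8)(2\;9'\;9).
\end{aligned}
$$
So we have an action of $\Gamma$ in which every cycle of each edge rotation has full length. Every torsion element of $\Gamma$ is conjugate to a power of an edge rotation. Hence the stabilizer $H$ of the symbol $0$ is torsion-free.

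In the displayed expression for $sw$, the involution $d$ takes the last entry of each cycle to the second entry of the next. Thus $P$ acts transitively. It follows that $M=\mathbb H^3/H$ is a one-cusped manifold covering $\mathbb H^3/\Gamma$ with degree $24$.

The involution $d$ also exchanges the first and third entries of each cycle of $sw$. So $\mu$ fixes these twelve symbols, one of which is $0$. Each of the twelve closed lifts of $\mu$ represents an element $i^j\mu$ of $H\cap\Lambda$. This lattice has index six in $\Lambda$ and contains $\mu$, so it does not contain $i\mu$. All twelve lifts therefore represent $\pm\mu$.

Let $Y$ be the Dehn filling of $M$ along the primitive class $\mu$. Then $M$ is the complement of a knot in $Y$.

### The homology of $Y$

Let $R$ be any abelian group. We compute $\operatorname{Hom}(H_1(Y),R)$ using cocycles on the $24$-fold cover of the presentation complex of $\Gamma$.

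The subgroup $\langle s,w\rangle\cong S_4$ acts freely on the symbols, hence simply transitively. Its Cayley complex is therefore a simply connected subcomplex containing every vertex. So each cohomology class has a unique representative that vanishes on all $s$-edges and $w$-edges.

Write $\delta_x$ for its value on the $d$-edge $x'\to x+3$, and $\theta_x$ for its value on the $t$-edge $x'\to x+4$. The relators $d^2$ and $t^2$ say that the reverse edges have the opposite values. The relators $(dst)^2$ and $(st)^3$ say that
$$\theta_x+\delta_{x+4}=\delta_x+\theta_{x+3},\qquad \theta_x+\theta_{x+4}+\theta_{x+8}=0 .$$
The class vanishes on $\mu$ exactly when
$$\delta_0=\delta_3=\delta_6=\delta_9=\delta_1=\delta_5=0.$$

View $\mathbb Z/12$, with steps $+3$ and $+4$, as a $4\times3$ grid on a torus. These equations make $(\delta,\theta)$ a cocycle on the torus with both periods zero. They are therefore equivalent to
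$$\delta_x=f(x+3)-f(x),\qquad\theta_x=f(x+4)-f(x)$$
for a unique function $f\colon\mathbb Z/12\to R$ satisfying
$$f(0)=f(3)=f(6)=f(9)=0,\qquad f(1)=f(4)=:a,\qquad f(5)=f(8)=:b .$$

It remains to impose $(tw)^3$. A step of $tw$ ending at $x$ contributes $f(x)-f(x-4)$, and a step ending at $x'$ contributes $f(x)-f(x+4)$. The first four cycles of $tw$ give, in order,
$$f(2)=b,\qquad f(10)=-2b,\qquad f(7)=a,\qquad f(11)=-2a .$$
The next two cycles both give $b=2a$, and the last two both give $a=2b$. Hence
$$\operatorname{Hom}(H_1(Y),R)\cong\{a\in R:3a=0\},$$
naturally in $R$. Therefore $H_1(Y;\mathbb Z)\cong\mathbb Z/3$. ∎

## 6. What remains

By Theorem A, proving (H) amounts to excluding the orbifolds whose groups are generated by parabolics. By Theorem C, such orbifolds exist, and one of them is covered by a knot complement in a $\mathbb Z[1/3]$-homology sphere. I do not know whether any of them is covered by a knot complement in $S^3$.
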